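# A Dichotomy for Computing Φ-Equilibria in General Convex Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which coordinate-free notions of Φ-equilibrium can be computed in polynomial time in convex games, given oracle access to the strategy sets. Such a notion is specified by a family of features, closed under affine changes of argument, from which deviations are built. Assuming a polynomial-stretch pseudorandom generator in $\mathsf{NC}^0$, the notion is tractable if and only if its features are polynomials of bounded degree. In particular, small neural networks with any non-polynomial Lipschitz activation are intractable, and linear correlated equilibrium is the strongest tractable notion whose features are closed under composition. We also prove, unconditionally, that deviations of degree $k$ require $d^{\Omega(k)}$ oracle queries in dimension $d$. This matches the known algorithm and answers an open question of Zhang et al. (2025). Both lower bounds hold for two players, bilinear utilities, inverse-polynomial accuracy, and every output representation that supports sampling.

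## 1 Introduction

In a *convex game*, each player chooses a point of a convex body in $\mathbb R^d$ and the utilities are multilinear. Normal-form, Bayesian and extensive-form games all have this form. Their correlated solution concepts are indexed by a set Φ of deviations. A *Φ-equilibrium* is a distribution over strategy profiles from which no player gains by applying a map in Φ to her recommendation. Constant maps give coarse correlated equilibria, and arbitrary maps give correlated equilibria.

Daskalakis, Farina, Fishelson, Pipis and Schneider (2025) showed that affine deviations are tractable in every convex game, given only oracle access to the strategy sets. They singled out as a central problem the identification of the strongest Φ-equilibria that remain tractable. Zhang et al. (2025) extended their algorithm to polynomials of degree $k$, with running time $d^{O(k)}$. At the other extreme, correlated equilibria of prescribed polynomial support are PPAD-hard (Anagnostides et al., 2026b).

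To our knowledge, no lower bound for computing equilibria of convex games was known between these extremes. Two questions stand out.

> **Motivating Question 1:** *Is any general-purpose class of deviations tractable beyond polynomials of bounded degree? For instance, can one handle small neural networks, which have only polynomially many parameters?*

> **Motivating Question 2:** *Is time $d^{\Omega(k)}$ necessary for degree $k$? More generally, can the complexity of computing a Φ-equilibrium be forced to grow polynomially with the dimension of Φ?*

The second is the entry left open in Table 1 of Zhang et al. (2025).

To make the first question precise, note that a notion meant for *all* convex games should not depend on how a strategy set is presented. Suppose a player may use a feature $f$ on a body $Q$, and her strategy set maps affinely into $Q$. Then she should be able to apply that map and use $f$. We call a family of features with this property *coordinate-free*. Its deviations of size $s$ are the self-maps obtained by adding $s$ features, with bounded coefficients, to an affine map.

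**Theorem 1.1** (Informal; formal version given as Theorem 5.4). *Assume that a polynomial-stretch pseudorandom generator exists in $\mathsf{NC}^0$. The equilibria defined by a coordinate-free family can be computed in polynomial time if and only if its features are polynomials of bounded degree.*

**Theorem 1.2** (Informal; formal version given as Theorem 5.1). *Computing an inverse-polynomially approximate equilibrium against deviations of degree $k$ requires $d^{\Omega(k)}$ oracle queries, for all $k$ up to $d^{\Omega(1)}$.*

Thus the known algorithms already reach every tractable coordinate-free notion, and their running time is optimal up to the constant in the exponent.

Our lower bounds are in the oracle model of Daskalakis et al. (2025); we do not prove them for explicitly given game trees. The dichotomy also says nothing about classes tied to one fixed feature map or Euclidean structure, since these are not coordinate-free.

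### 1.1 Technical Innovation and Approach

Two familiar routes to hardness are closed. Showing that Φ is hard to optimize over does not suffice, since this is already true of the tractable class of affine maps. Lower bounds for online learning do not suffice either, since an offline algorithm faces no adversary and chooses every point on which a deviation is evaluated. We need a fixed game in which simple deviations reject every distribution that an efficient algorithm can produce.

**A hidden line.** We attach a secret tag to each of $B^D$ ordered positions. The oracle reveals a tag only to a query that already correlates with the tag of a position at or beyond its predecessor. Reaching the end therefore takes about $B^D$ queries, although the game has dimension $B^{O(1)}$.

**Overtaking.** Each player keeps a hash table of guesses about what the opponent announces. She announces her largest correctly tagged positions, their prefixes, and their successors. If her position is $v$ and the opponent's is $v'\ge v$, then the opponent announces one of only $DB$ positions determined by $v$, all larger than $v$. She gains by writing all of these into her table. One of the two players is always weakly behind, so play cannot stop before the end. This deviation reads only the $D$ digits of a position, and so has degree $O(D)$.

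**Certified gains.** With bilinear utilities, the rule for what to announce must be built into the shape of the strategy set. A deviation has to remain in this set, so it must compute a lower bound on its own gain. We implement the rule by four layers of rational gates whose residuals supply such bounds.

**From degree to features.** When the tags come from a local generator, each deviation is a sum of $B^{O(1)}$ products of constantly many affine functions, with an exponent *independent of $D$*. Any coordinate-free family of unbounded degree approximates these products at polynomial cost. Taking $D$ large then defeats any polynomial running time.

### 1.2 Related Work

The algorithms for Φ-equilibria descend from Gordon, Greenwald and Marks (2008) and Papadimitriou and Roughgarden (2008). Low-degree deviations were studied in extensive-form games by Zhang et al. (2024). The positive direction of our dichotomy is due to Zhang et al. (2025).

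For *online learning*, tree-based adversaries give lower bounds on swap regret (Dagan et al., 2024; Peng and Rubinstein, 2024). Zhang et al. (2025) adapt them to a class of prescribed dimension. Our digit structure is inspired by those trees.

For *computation*, Anagnostides et al. (2026a,b) prove hardness of correlated equilibria at an accuracy that depends on a prescribed support bound. They also prove contraction-hardness for polynomial-dimensional deviations, in concave games and at exponentially small error. We borrow their idea of moving a concave term from the utility into the strategy set.

Several other ingredients are classical:

- Hidden lines appear in Hirsch, Papadimitriou and Vavasis (1989) and Bitansky, Paneth and Rosen (2015).
- Hashing the prefixes of a number to locate quantiles comes from streaming (Cormode and Muthukrishnan, 2005).
- Daniely and Vardi (2021) derive hardness of learning from local generators.
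- Lemma 5.2 is a quantitative form of the argument of Leshno et al. (1993).

## 2 Preliminaries

### 2.1 Convex Games and Oracle Access

A convex body $P\subset\mathbb R^d$ is *$R$-bounded* if it lies within distance $R$ of the origin and contains a ball of radius $1/R$ around a known point. We access $P$ through a separation oracle. Weak optimization can be simulated from this oracle in polynomial time (Grötschel, Lovász and Schrijver, 1993), so our time lower bounds also apply when it is available.

A convex game has a body for each player and utilities $U_i\in[-1,1]$ that are affine in each player's strategy. A distribution $\mu$ over profiles is an *$\epsilon$-Φ-equilibrium* if
$$\mathbb E_{x\sim\mu}\big[U_i(\phi(x_i),x_{-i})-U_i(x)\big]\le\epsilon$$
for every player $i$ and every $\phi$ in her deviation set.

An algorithm *computes* an equilibrium if, with probability at least $2/3$, it outputs a sampler for one. We charge it for one draw, including any oracle calls made by the sampler. This covers explicit lists, mixtures of products, and circuits. Algorithms may be non-uniform.

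**Theorem 2.1** (Zhang et al., 2025, Theorems 1.2 and 1.3). *Let Φ consist of the polynomial self-maps of degree at most $k$. In convex games whose expected utility gradients are efficiently computable, an $\epsilon$-Φ-equilibrium can be computed in time polynomial in the number of players, $d^k$, $\log R$ and $\log(1/\epsilon)$. There is also an online learner that reaches average Φ-regret $\epsilon$ in time and rounds polynomial in $d^k$, $R$ and $1/\epsilon$.*

### 2.2 Coordinate-Free Deviations

**Definition 2.2.** A *feature family* $\mathcal F$ assigns to every convex body $P$ a set $\mathcal F(P)$ of Lipschitz functions $P\to[-1,1]$. It is *coordinate-free* if $f\circ A\in\mathcal F(P)$ whenever $f\in\mathcal F(Q)$ and $A:P\to Q$ is affine.

The set $\Phi_{\mathcal F,s}(P)$ consists of the maps $\phi:P\to P$ of the form
$$\phi(x)=A(x)+\sum_{j=1}^{s}f_j(x)\,c_j,\qquad A\text{ affine},\quad f_j\in\mathcal F(P),\quad c_j\in s(P-P).$$
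The family has *bounded degree* if, for some $k$, all its features are polynomials of degree at most $k$.

For example, fix a Lipschitz activation $g:[-1,1]\to[-1,1]$. The functions $g\circ a$, with $a:P\to[-1,1]$ affine, form a coordinate-free family. Its deviations are networks with one hidden layer.

### 2.3 Local Pseudorandom Generators

**Assumption 2.3.** For some $\tau>0$ there are functions $\{0,1\}^n\to\{0,1\}^{\lceil n^{1+\tau}\rceil}$, each of whose output bits depends on $O(1)$ input bits, that are pseudorandom against polynomial-size circuits.

The standard candidate is based on Goldreich (2000). This kind of assumption is also used by Jain, Lin and Sahai (2021).

### 2.4 Notation

The construction has three parameters: a large fourth power $B$, a depth $D\le B^{1/4}$, and an even integer $m$ that we eventually fix as an absolute constant. We take $B$ sufficiently large in terms of $m$. When a generator is used, $D$ is constant, and $B$ is also large in terms of $D$, the generator and $\mathcal F$.

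We write $\mathrm{poly}$ for a bound $B^C$ whose exponent depends on **neither $m$ nor $D$**. We write $\mathrm{poly}_m$ when the exponent may depend on $m$, but still not on $D$. A quantity is *tiny* if it is at most $\mathrm{poly}\cdot B^{-m/5}$ in norm.

We use $[\cdot]$ for indicators and $\mathbf 1_b$ for standard basis vectors. Let $\Delta=\{x\in\mathbb R^B_{\ge0}:\sum_b x(b)\le1\}$.

We also use Markov's inequality for convex bodies (Wilhelmsen, 1974). A polynomial of degree $k$ that is bounded by $M$ on a body of width $w$ has gradient norm at most $4k^2M/w$ there.

## 3 Convex Games with a Hidden Line

### 3.1 Positions and Tags

*Positions* are the strings $p\in\{0,\dots,B-1\}^D$, identified in lexicographic order with $0,\dots,B^D-1$. The largest is called $\mathsf{last}$. Put
$$p^{\ell,b}=(p_1,\dots,p_{\ell-1},b,0,\dots,0),\qquad \mathrm{Right}(p)=\{p^{\ell,b}:b>p_\ell\}.$$
Let $\mathrm{Say}(p)$ be the list consisting of the $D$ prefixes $p^{\ell,p_\ell}$, together with $p+1$ if $p\ne\mathsf{last}$. Members of $\mathrm{Right}(p)$ exceed $p$, and members of $\mathrm{Say}(p)$ are at most $p+1$.

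**Lemma 3.1.** *If $v\le v'$ and $v\neq\mathsf{last}$, then $\mathrm{Right}(v)$ meets $\mathrm{Say}(v')$.*

*Proof.* If $v<v'$, take the prefix of $v'$ ending at the first digit where they differ. If $v=v'$, take $v+1$. ∎

A *table* $\sigma$ assigns a tag $\sigma(p)\in\{0,1\}^B$ to every position. The *record* of $p$ is
$$\mathrm{rec}(p)=(\mathbf 1_{p_1},\dots,\mathbf 1_{p_D},\sigma(p))\in\mathcal R:=\Delta^D\times[0,1]^B.$$

For a function $g$ on positions, its *extension* to $x\in\Delta^D$ is $\sum_p g(p)\prod_\ell x_\ell(p_\ell)$. If $g$ takes values in a convex set containing $0$, so does its extension. We call a scalar function $g$ *separable* if it is a sum of $\mathrm{poly}$ functions of the form $\prod_\ell g_\ell(p_\ell)$, with complex $|g_\ell|\le1$.

**Generated tables.** Fix $D$ and let $B=n^{4D}$. Composing the generator of Assumption 2.3 with itself constantly many times gives a generator
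$$(G_0,\dots,G_{B-1}):\{0,1\}^n\to(\{0,1\}^n)^B$$
of constant locality. For a seed $S$, let $\sigma(p)_\nu$ be the first bit of $G_\nu(G_{p_D}(\cdots G_{p_1}(S)))$. The whole table has size polynomial in $n$. It is pseudorandom by the hybrid argument of Goldreich, Goldwasser and Micali (1986).

Append the constant bits $0,1$ to the seed and to every block. Every output bit can then be written as one fixed predicate, a multiplexer, of constantly many input bits; the constants supply its truth table. Unrolling gives a constant $K$ and a fixed predicate $\Pi$ such that
$$\sigma(p)_\nu=\Pi\big(S_{\mathrm{addr}_1(p,\nu)},\dots,S_{\mathrm{addr}_K(p,\nu)}\big).\tag{1}$$

Each address is found by $D$ successive lookups, indexed by $p_D,\dots,p_1$, in tables that do not depend on $S$. There are at most $(n+2)^D\le B$ sequences of intermediate addresses. Summing over them shows that $p\mapsto[\mathrm{addr}_e(p^{\ell,b},\nu)=a]$ is separable.

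### 3.2 Strategies and Utilities

Set $\delta=B^{-2}$ and choose a prime $q\in[B^6,2B^6]$. For $r\in\mathbb F_q$, let $h_r(p)=\sum_\ell p_\ell r^\ell\in\mathbb F_q$. Distinct positions collide for at most $D$ values of $r$.

**Guesses.** The set of *slots* is $\mathcal S=\{0\}\cup\mathbb F_q^2$, with an arbitrary fixed order. A *guess* $u$ places a point $u_i=(u_{i,1},\dots,u_{i,D},u_{i,\mathrm{tag}})\in\mathcal R$ in each slot $i$. Slot $0$ is not a variable and always contains $\mathrm{rec}(0)$.

The *impurity* of slot $i$ is $\iota_i=\sum_\ell(1-\|u_{i,\ell}\|^2)\ge0$. The slot is *pure* if $\iota_i<2/B$. In that case each $u_{i,\ell}$ has a coordinate exceeding $1-2/B$, and these coordinates spell a position $v_i$. Its *correlation* is
$$\gamma_i=\tfrac1B\langle 2u_{i,\mathrm{tag}}-1,\;2\sigma(v_i)-1\rangle\in[-1,1].$$
We say that $u$ *exposes* $p$ if some pure slot has $v_i=p$ and $|\gamma_i|\ge B^{-1/4}$.

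**Auxiliary variables.** A strategy also contains a vector $y$, arranged in four layers. Each variable has an intended value, marked with a star, that is a function of $u$.

*Layer 1* has $\theta_i\in[0,1]$ and $\tilde u_{i,\ell}\in\Delta$, with
$$\theta_i^*=\frac1{1+(\iota_i/2\delta)^m},\qquad \tilde u^*_{i,\ell}(b)=\sum_{j>m/2}\binom mj u_{i,\ell}(b)^j(1-u_{i,\ell}(b))^{m-j}.$$
The second expression is the probability that $b$ has a strict majority among $m$ samples from $u_{i,\ell}$. Hence $\tilde u_{i,\ell}^*\in\Delta$.

*Layer 2* has comparison variables in $[0,1]$, with
$$\mathrm{eq}^*_{i,i',\ell}=\sum_b\tilde u^*_{i,\ell}(b)\tilde u^*_{i',\ell}(b),\qquad \mathrm{lt}^*_{i,i',\ell}=\sum_{b<b'}\tilde u^*_{i,\ell}(b)\tilde u^*_{i',\ell}(b').$$
We consider two versions of the game. In the *plain* version, layer 2 contains nothing else. In the *local* version, it also contains *pointers* $\pi_{i,\ell,b,\nu,e}$ for $e\le K$, each a subprobability vector on the $n+2$ addresses. The intended value of a pointer is the extension of $p\mapsto\mathbf 1_{\mathrm{addr}_e(p^{\ell,b},\nu)}$, evaluated at $\tilde u_i^*$. Both versions are defined for every table $\sigma$.

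*Layer 3* has $\beta_i\in[0,1]$. Fix a rational, piecewise polynomial, $C^2$ cutoff $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and $0$ outside $(-2,2)$. Write $i'\succ i$ if $v_{i'}>v_i$, or if $v_{i'}=v_i$ and $i'$ precedes $i$. For pure slots, define
$$w_i=\theta_i^*\,\chi(B\iota_i)\,\big(1-\chi(B^{1/4}\gamma_i)\big)\,\gamma_i^m,\qquad W_i=\sum_{i'\succ i}w_{i'},\qquad \beta_i^*=\frac{w_i}{1+W_i^2}.$$
Impure slots have $w_i=\beta_i^*=0$. Write $\beta(v)=\sum_{i:v_i=v}\beta_i^*$. Note that $\beta(v)=0$ unless $u$ exposes $v$.

*Layer 4* is the *announcement* $z$. It has a block $z_{(r,a)}\in[-Z,Z]^{(D+1)B}$ for each $(r,a)\in\mathbb F_q^2$, where $Z=DB|\mathcal S|$. Its intended value is
$$z^*_{(r,a)}=\sum_v\beta(v)\sum_{p\in\mathrm{Say}(v):\,h_r(p)=a}(2\,\mathrm{rec}(p)-1).$$

**The game.** Let $X$ be the set of all pairs $x=(u,y)$. It is a $\mathrm{poly}$-bounded polytope of dimension $\mathrm{poly}$ that does not depend on $\sigma$, and $(u,y^*(u))\in X$ for every guess $u$.

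The position $v_i$ is locally constant where $\iota_i<1/2$, and the cutoff vanishes for $\iota_i\ge2/B$. Hence $y^*$ is $C^2$, with first and second derivatives bounded by $\mathrm{poly}_m$. Define
$$\Psi(x)=-\kappa\|u\|^2-\eta\|y-y^*(u)\|^2.$$
The second derivative of $\|y-y^*(u)\|^2$ in a direction $(\dot u,\dot y)$ is at least $-\mathrm{poly}_m\|\dot u\|^2$. We can therefore choose $\kappa=1/\mathrm{poly}$ and then $\eta=1/\mathrm{poly}_m$, independently of $\sigma$, so that on $X$
$$\Psi\text{ is concave},\qquad -1\le\Psi\le0,\qquad\|\nabla_u\Psi\|_1\le1/Z.\tag{2}$$

Both players have the strategy set
$$P_\sigma=\{(x,t):x\in X,\ -2\le t\le\Psi(x)\}.$$
It contains $X\times[-2,-1]$, so it is $\mathrm{poly}$-bounded with a center independent of $\sigma$.

A player who chooses $(x,t)$ against $(x',t')$ receives
$$t+\sum_{(r,a)}\langle u_{(r,a)},z'_{(r,a)}\rangle,$$
which we abbreviate to $t+\langle u,z'\rangle$. Dividing by a $\mathrm{poly}$ factor places the utilities in $[-1,1]$. We omit this factor until Section 5.

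The separation oracle first checks the public constraints and then evaluates $\Psi$ and $\nabla\Psi$. Given the table, this is a polynomial-time computation in exact rational arithmetic.

### 3.3 The Oracle Hides the Last Tag

**Lemma 3.2.** *Let $\sigma$ be uniformly random. In either version of the game, an algorithm that makes at most $B^D-2$ queries outputs a guess exposing $\mathsf{last}$ with probability $o(1)$.*

*Proof.* Treat the output as one more query. Consider a simulation that answers the $j$-th query after setting $w_i=0$ for all slots with $v_i\ge j$. This answer depends only on $\sigma(0),\dots,\sigma(j)$. So the $j$-th simulated query is independent of the tags at positions $j$ and above.

By Hoeffding's inequality, a given slot of that query exposes such a position with probability at most $2e^{-\sqrt B/2}$. A union bound over slots and queries gives total probability at most $2q^2B^De^{-\sqrt B/2}=o(1)$.

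If a slot exposes nothing, its weight $w_i$ and the gradient of $w_i$ both vanish. Outside the bad event, the simulation therefore coincides with the real execution, and the output exposes only positions at most $B^D-2$. ∎

## 4 Polynomial Deviations That Force the Last Tag

We treat two settings together. In each, we call certain polynomials *admissible*.

- **(A)** The plain game with an arbitrary table. A polynomial is admissible if it has degree $O_m(D)$ and is bounded by $\mathrm{poly}_m$ on its domain.
- **(L)** The local game with a generated table. A polynomial is admissible if it is a sum of $\mathrm{poly}_m$ terms. Each term is a coefficient of size at most $\mathrm{poly}_m$ times a product of constantly many affine functions bounded by $1$ on the domain. This constant may depend on $D$, $m$ and the generator.

A map is admissible if its coordinates are. Admissibility is preserved by sums of $\mathrm{poly}_m$ polynomials and by products of $O_m(1)$ polynomials. Extensions of real separable functions are admissible in (L): each summand extends to a product of $D$ complex linear forms, which we expand into real and imaginary parts.

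**Theorem 4.1.** *For a suitable absolute constant $m$ and some $\epsilon=1/\mathrm{poly}_m$, the following holds in both settings. There are five admissible self-maps of $P_\sigma$ such that, if neither player gains more than $\epsilon$ from any of them under $\mu$, then the first player's guess exposes $\mathsf{last}$ with probability $1-O(1/B)$.*

### 4.1 Reading a Strategy with Polynomials

For every slot $i$ and pair $(\ell,b)$, we define a map $T_{i,\ell,b}:X\to[0,1]^B$.

- In (A), it is the extension of $p\mapsto\sigma(p^{\ell,b})$, evaluated at $\tilde u_i$.
- In (L), its $\nu$-th coordinate is the multilinear extension of $\Pi$, evaluated at the $K$ numbers $\langle S,\pi_{i,\ell,b,\nu,e}\rangle\in[0,1]$.

In both cases $T_{i,\ell,b}$ is admissible. It equals $\sigma(p^{\ell,b})$ when $\tilde u_i$ is the one-hot encoding of $p$ and the pointers are computed from $\tilde u_i$; in (L) this is (1).

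Let $\mathrm{Rec}_{i,\ell,b}\in\mathcal R$ have tag part $T_{i,\ell,b}$. Its digit part is the extension, at $\tilde u_i$, of the one-hot encoding of $p^{\ell,b}$.

Let $\mathrm{Right}^{r,a}_{i,\ell,b}$ and $\mathrm{Say}^{r,a}_{i,\ell,b}$, both with values in $[0,1]$, be the extensions at $\tilde u_i$ of
$$[p_\ell<b]\,[h_r(p^{\ell,b})=a]$$
and
$$\big([p_\ell=b]+[p_\ell=b-1,\ p_{\ell+1}=\dots=p_D=B-1]\big)\,[h_r(p^{\ell,b})=a],$$
respectively. These functions are separable, because $h_r$ is linear in the digits and $[h=a]$ is an average of $q$ additive characters of $h-a$. Finally, define
$$\begin{aligned}
\hat\gamma_i&=\tfrac1B\Big\langle2u_{i,\mathrm{tag}}-1,\ 2\sum_b\tilde u_{i,D}(b)\,T_{i,D,b}-1\Big\rangle,\qquad \hat w_i=\theta_i\hat\gamma_i^m\in[0,1],\\
A_{i',i}&=\sum_\ell \mathrm{lt}_{i,i',\ell}\prod_{\ell'<\ell}\mathrm{eq}_{i,i',\ell'}+[i'\text{ precedes }i]\prod_\ell \mathrm{eq}_{i,i',\ell},\\
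\hat W_i&=\sum_{i'}\hat w_{i'}A_{i',i}.
\end{aligned}$$
All of these polynomials are admissible, have degree at most $B$, and are bounded by $\mathrm{poly}$ on $X$. By Markov's inequality they are $\mathrm{poly}$-Lipschitz. In particular, the exponents in these two bounds do not depend on $m$.

Split $y$ into the blocks $y_\alpha$ listed in Section 3.2, and let $Y_\alpha$ be the domain of block $\alpha$.

**Lemma 4.2.** *For each block $\alpha$ there are an admissible map $F_\alpha$ and an admissible scalar $Q_\alpha\ge1$, depending only on $u$ and earlier layers, such that $F_\alpha/Q_\alpha\in Y_\alpha$ throughout $X$. At $y=y^*(u)$, the residual*
$$\rho_\alpha=F_\alpha-Q_\alpha y_\alpha$$
*is zero in layers 1 and 2, and tiny in layers 3 and 4. In layers 2–4, $F_\alpha$ and $Q_\alpha$ are $\mathrm{poly}$-bounded and $\mathrm{poly}$-Lipschitz.*

*Proof.* For layers 1 and 2, use the defining formulas, with $\tilde u$ in place of $\tilde u^*$ in layer 2. For $\beta_i$, take $F=\hat w_i$ and $Q=1+\hat W_i^2$. For $z_{(r,a)}$, take $Q=1$ and
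$$F=\sum_i\beta_i\sum_{\ell,b}\mathrm{Say}^{r,a}_{i,\ell,b}\,(2\,\mathrm{Rec}_{i,\ell,b}-1).$$
Only the residuals in the last two layers need checking. Set $y=y^*(u)$.

If slot $i$ is pure, then $\tilde u^*_{i,\ell}$ is within $2^{m+1}(2/B)^{m/2}$ of the corresponding one-hot vector, which is a tiny distance. By the Lipschitz bounds, the polynomials $\mathrm{Rec}$, $\mathrm{Right}$, $\mathrm{Say}$ and $\hat\gamma$ of a pure slot agree, up to tiny errors, with their exact values at $v_i$. Likewise, $A_{i',i}-[i'\succ i]$ is tiny for two pure slots.

We claim that $\hat w_i-w_i$ is tiny for every slot. If $\iota_i\ge1/B$, both terms are at most $\theta_i^*\le(2/B)^m$. Otherwise the slot is pure and $\chi(B\iota_i)=1$. The remaining cutoff matters only when $|\gamma_i|\le2B^{-1/4}$, and then $\gamma_i^m$ is tiny.

It follows that $\hat W_i-W_i$ is tiny for pure $i$, so the residual of $\beta_i$ is tiny. For impure $i$, that residual equals $\hat w_i$, which is tiny as well. In layer 4 only pure slots contribute, so $F-z^*_{(r,a)}$ is tiny. ∎

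### 4.2 Certified Moves

A *move* consists of an admissible map $\phi:X\to X$ and admissible polynomials $G^+\ge0$ and $G^-\in[0,1]$ such that
$$\Psi(\phi(x))-\Psi(x)\ge G^+(x)-G^-(x).$$
Write $\phi_u(x)$ for the guess part of $\phi(x)$.

**Lemma 4.3.** *Every move gives an admissible self-map of $P_\sigma$ whose gain against $(x',t')$ is at least $\langle\phi_u(x)-u,z'\rangle+G^+(x)-2G^-(x)$.*

*Proof.* Map $(x,t)$ to $(\phi(x),\bar t)$, where $\bar t=t+G^+-(t+2)G^-$. Then
$$\bar t+2=(t+2)(1-G^-)+G^+\ge0.$$
This expression is nondecreasing in $t$. Using $-1\le\Psi(x)$ and $t\le\Psi(x)$, we get
$$\bar t\le\Psi(x)+G^+-G^-\le\Psi(\phi(x)).$$
So the image lies in $P_\sigma$. The bound on the gain follows from $t+2\le2$. ∎

### 4.3 Enforcing the Auxiliary Variables

**Lemma 4.4.** *There are four moves such that, if a player gains at most $\epsilon$ from each under $\mu$, then her strategy satisfies*
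$$\mathbb E\|y-y^*(u)\|^2\le\mathrm{poly}_m\cdot\epsilon+\mathrm{poly}\cdot B^{-2m/5}.$$

*Proof.* Let $y_j$ and $\rho_j$ collect the blocks of layer $j$. Put $E_\alpha=F_\alpha(x)-Q_\alpha(x)y^*_\alpha$, and collect these into $E_j$. Then
$$\rho_\alpha=Q_\alpha(y_\alpha^*-y_\alpha)+E_\alpha,\qquad\text{so}\qquad\|y_j-y_j^*\|\le\|\rho_j\|+\|E_j\|.\tag{3}$$

By Lemma 4.2, $E_1=0$. For $j\ge2$, the same lemma gives $\|E_j\|\le\xi+\mathrm{poly}\cdot\|y_{<j}-y^*_{<j}\|$, where $\xi$ is a tiny constant. Induction over the four layers now shows that $\|E_j\|^2\le\Gamma_j$, where
$$\Gamma_1=0,\qquad\Gamma_j=\Lambda\Big(\xi^2+\sum_{j'<j}\|\rho_{j'}\|^2\Big)\quad(j\ge2),$$
for some $\Lambda=\mathrm{poly}$. Each $\Gamma_j$ is admissible.

Let $\Lambda_j$ bound the denominators in layer $j$. We may take $\Lambda_1=\mathrm{poly}_m$ and $\Lambda_j=\mathrm{poly}$ for $j\ge2$. The $j$-th move replaces $y_j$ by $y_j+\tau\rho_j$, with $\tau\le1/(2\Lambda_j)$. Each new block is a convex combination of $y_\alpha$ and $F_\alpha/Q_\alpha$, so the move preserves $X$. By (3),
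$$\langle\rho_\alpha,y_\alpha^*-y_\alpha\rangle=\frac{\langle\rho_\alpha,\rho_\alpha-E_\alpha\rangle}{Q_\alpha}\ge\frac{\|\rho_\alpha\|^2}{2\Lambda_j}-\frac{\|E_\alpha\|^2}2.$$
Hence the move decreases $\|y-y^*\|^2$ by at least $\tau\|\rho_j\|^2/(2\Lambda_j)-\tau\Gamma_j$. We may take
$$G^+=\frac{\eta\tau\|\rho_j\|^2}{2\Lambda_j},\qquad G^-=\eta\tau\Gamma_j,$$
choosing $\tau=1/\mathrm{poly}_m$ small enough that $G^-\le1$.

The guess does not change, so Lemma 4.3 yields
$$\mathbb E\|\rho_j\|^2\le\mathrm{poly}_m\cdot\epsilon+4\Lambda_j\,\mathbb E\Gamma_j.$$
Apply this for $j=1,2,3,4$ in order. Since $\Gamma_1=0$, the factor $\Lambda_1$ never multiplies $\xi^2$. Every $\mathbb E\|\rho_j\|^2$ is therefore at most $\mathrm{poly}_m\cdot\epsilon+\mathrm{poly}\cdot\xi^2$, and (3) finishes the proof. ∎

### 4.4 Overtaking the Opponent

The fifth move will write the records in $\mathrm{Right}(v)$ into their slots. Its ideal direction is
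$$O^*_{(r,a)}(u)=\sum_v\beta(v)\sum_{p\in\mathrm{Right}(v):\,h_r(p)=a}\big(\mathrm{rec}(p)-u_{(r,a)}\big).$$
Say that $u$ *holds* $p$ if
$$\sum_r\|u_{(r,h_r(p))}-\mathrm{rec}(p)\|_1\le q\delta/2.$$

**Lemma 4.5.** *Every guess satisfies $\pi/4\le\sum_v\beta(v)\le5$. If it holds $p$, then $\sum_{v<p}\beta(v)\le18/q$.*

*Proof.* The intervals $[W_i,W_i+w_i]$ of the pure slots tile an interval starting at $0$. That interval has length at least $w_0=1$. Let $I_i$ be the integral of $1/(1+x^2)$ over the $i$-th interval. Since $w_i\le1$, we have $I_i\le\beta_i^*\le3I_i$. This proves the first claim.

If $p$ is held, at least $q/2$ slots are within $\ell_1$-distance $\delta$ of $\mathrm{rec}(p)$. Each of them has $\iota_i\le2\delta$, $v_i=p$ and $\gamma_i\ge1-2\delta$, and hence $w_i\ge1/3$. So every slot at a position below $p$ has $W_i\ge q/6$. Together these slots have mass at most $3\int_{q/6}^\infty x^{-2}\,dx=18/q$. ∎

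**Lemma 4.6.** *For all guesses $u,u'$,*
$$\langle O^*(u),z^*(u')\rangle+\langle O^*(u'),z^*(u)\rangle\ \ge\ 0.3\,B^4\,[u\text{ does not expose }\mathsf{last}]-201B^3.$$

*Proof.* Let $\beta'$ be the measure associated with $u'$. The first inner product equals
$$\sum_{v,v'}\beta(v)\beta'(v')\sum_{\substack{p\in\mathrm{Right}(v)\\p'\in\mathrm{Say}(v')}}\ \sum_{r:\,h_r(p)=h_r(p')}\big\langle\mathrm{rec}(p)-u_{(r,h_r(p))},\ 2\,\mathrm{rec}(p')-1\big\rangle.$$

For $p\ne p'$, the innermost sum has at most $D$ terms, each at least $-(D+1)B$. All such terms together contribute at least $-25D^2(D+1)^2B^2\ge-100B^3$.

For $p=p'$, the innermost sum is $\sum_r\|u_{(r,h_r(p))}-\mathrm{rec}(p)\|_1$. This is nonnegative, and it exceeds $q\delta/2$ unless $p$ is held.

By Lemma 3.1, a term with $p=p'>v$ occurs whenever $v\le v'$ and $v\ne\mathsf{last}$. By Lemma 4.5, the positions $v$ that lie below some held position have total mass at most $18/q$. Thus the first inner product is at least
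$$\frac{q\delta}2\Bigg(\sum_{v\le v',\ v\ne\mathsf{last}}\beta(v)\beta'(v')-\frac{90}q\Bigg)-100B^3.$$

Add the symmetric bound. The two sums together cover every pair $(v,v')$ other than $(\mathsf{last},\mathsf{last})$. Their total is always nonnegative, and it is at least $(\pi/4)^2>0.6$ when $\beta(\mathsf{last})=0$. The lemma follows because $q\delta\ge B^4$ and $90\delta\le1$. ∎

*Proof of Theorem 4.1.* Define the admissible map
$$O_{(r,a)}(x)=\sum_i\beta_i\sum_{\ell,b}\mathrm{Right}^{r,a}_{i,\ell,b}\,\big(\mathrm{Rec}_{i,\ell,b}-u_{(r,a)}\big).$$
Its weights are nonnegative and sum to at most $Z$. Hence replacing $u$ by $u+O/Z$ preserves $X$. Each coordinate changes by at most $1$, so by (2) this is a move with $G^+=0$ and $G^-=1/Z$.

Use this move together with the four from Lemma 4.4. Lemma 4.3 gives
$$\mathbb E\langle O(x),z'\rangle\le2+Z\epsilon.$$

The map $O$ is $\mathrm{poly}$-bounded and $\mathrm{poly}$-Lipschitz. As in Lemma 4.2, $O(u,y^*(u))-O^*(u)$ is tiny. Lemma 4.4, applied to both players, therefore gives
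$$\mathbb E\langle O^*(u),z^*(u')\rangle\le2+\mathrm{poly}_m\cdot\sqrt\epsilon+\mathrm{poly}\cdot B^{-m/5}.$$
The exponent in the last $\mathrm{poly}$ does not depend on $m$. Fix $m$ so that the last term is at most $1$, and then fix $\epsilon=1/\mathrm{poly}_m$ so that the middle term is at most $1$.

The same bound holds for the second player. Taking expectations in Lemma 4.6,
$$\Pr[u\text{ does not expose }\mathsf{last}]\le\frac{8+201B^3}{0.3B^4}=O(1/B).\qquad∎$$

## 5 The Complexity of Computing Φ-Equilibria

From now on $m$ is fixed and the utilities are normalized. The dimension, the radius $R$ and the inverse accuracy in Theorem 4.1 are then at most $B^{O(1)}$, with an absolute exponent.

### 5.1 Deviations of Degree $k$

**Theorem 5.1.** *There are constants $c,C>0$ such that the following holds for all large $d$ and all $C\le k\le d^c$. Suppose an algorithm computes a $d^{-C}$-equilibrium against polynomial self-maps of degree at most $k$ in every two-player convex game on $d^C$-bounded bodies in $\mathbb R^d$. Then it makes at least $d^{ck}$ oracle queries in the worst case.*

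*Proof.* Choose an absolute $C_*$ such that the parameters above are at most $B^{C_*}$ and the five maps in setting (A) have degree at most $C_*D$. Let $B$ be the largest fourth power with $B^{C_*}\le d$, and let $D=\lfloor k/C_*\rfloor$. For large enough $C$ and small enough $c$, we have $1\le D\le B^{1/4}$ and $d^{ck}\le B^D-2$.

Take the plain game with a uniformly random table. Pad it to dimension $d$ by a cube that does not affect the utilities, and extend the five maps by the identity. By Theorem 4.1, one sample from the algorithm's output exposes $\mathsf{last}$ with probability at least $2/3-o(1)$. By Lemma 3.2, this is impossible with fewer than $d^{ck}$ queries. ∎

Deviations of degree $k$ have dimension $d^{O(k)}$. So the query complexity is at least a fixed power of the dimension of Φ, which answers Motivating Question 2.

### 5.2 Simulating Polynomials with Features

**Lemma 5.2.** *Let $\mathcal F$ be coordinate-free and not of bounded degree, and fix $k\ge1$. Let $a_1,\dots,a_j:P\to[-1,1]$ be affine, with $1\le j\le k$, and let $\zeta\in(0,1)$. Then $a_1\cdots a_j$ is uniformly within $\zeta$ of a linear combination of $O(\zeta^{-2})$ features in $\mathcal F(P)$, with coefficients $O(\zeta^{-1})$. The constants depend only on $\mathcal F$ and $k$.*

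*Proof.* If a function on a convex body is a polynomial of degree at most $k$ on every segment, then it is a polynomial of degree at most $k$. Restricting a suitable feature to a segment, we obtain $g\in\mathcal F([-1,1])$ that is not a polynomial of degree at most $k$.

Its $j$-th distributional derivative is nonzero. So there is a smooth $\psi$, compactly supported in $(-1,1)$, with $\int g\,\psi^{(j)}\ne0$. The function
$$H(x)=\int g(\omega+x)\,\psi(\omega)\,d\omega$$
is smooth near $0$, and $H^{(j)}(0)\neq0$.

Choose $\lambda_0,\dots,\lambda_{2k}$ with $\sum_i\lambda_i\,i^r=[r=j]$ for $0\le r\le2k$. By Taylor's theorem, uniformly for $|x|\le1$ and small $h$,
$$\frac{j!}{H^{(j)}(0)\,h^j}\sum_i\lambda_iH(ihx)=x^j+O(h^{k+1}).$$
Take $h$ to be a small constant times $\zeta^{1/k}$. The error is then $O(\zeta)$ and the coefficients are $O(\zeta^{-1})$.

Since $g$ is Lipschitz, each $H(ihx)$ is uniformly within $O(\zeta^2)$ of a Riemann sum with $O(\zeta^{-2})$ terms. After substituting an affine $a:P\to[-1,1]$ for $x$, every term is a multiple of a feature $g(\omega+ih\,a)\in\mathcal F(P)$. This approximates $a^j$ to within $O(\zeta)$.

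To finish, apply the polarization identity
$$a_1\cdots a_j=\frac{j^j}{2^jj!}\sum_{e\in\{\pm1\}^j}e_1\cdots e_j\Big(\frac{e_1a_1+\dots+e_ja_j}j\Big)^j$$
and rescale $\zeta$ by a constant. ∎

**Lemma 5.3.** *Let $\mathcal F$ be as above and let $\zeta\in(0,1)$. In setting (L), each of the five maps of Theorem 4.1 is uniformly within $\zeta$ of a map in $\Phi_{\mathcal F,s}(P_\sigma)$, where $s=(B/\zeta)^{O(1)}$ with an absolute exponent.*

*Proof.* Each coordinate of such a map $\phi$ has $B^{O(1)}$ terms with coefficients $B^{O(1)}$. Apply Lemma 5.2 to every nonconstant term. Its constants are at most $B$ once $B$ is large. We obtain a map $\hat\phi$ within $\zeta'=\zeta/(4R^2)$ of $\phi$, with $(B/\zeta)^{O(1)}$ features and coefficients of that size.

Let $o$ be the center of a ball of radius $1/R$ in $P_\sigma$, and put $\lambda=R\zeta'$. Then
$$(1-\lambda)\hat\phi+\lambda o=(1-\lambda)\phi+\lambda\Big(o+\frac{1-\lambda}{\lambda}(\hat\phi-\phi)\Big).$$
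The right side is a convex combination of points of $P_\sigma$. This map is within $\zeta'+2R\lambda\le\zeta$ of $\phi$. Its coefficient vectors lie in $s(P_\sigma-P_\sigma)$, because $P_\sigma-P_\sigma$ contains the ball of radius $2/R$ about the origin. ∎

### 5.3 The Dichotomy

**Theorem 5.4.** *Under Assumption 2.3, the following are equivalent for every coordinate-free feature family $\mathcal F$.*

1. *$\mathcal F$ has bounded degree.*
2. *In convex games whose expected utility gradients are efficiently computable, an $\epsilon$-$\Phi_{\mathcal F,s}$-equilibrium can be computed in time polynomial in the number of players, $d$, $\log R$ and $\log(1/\epsilon)$.*
3. *In two-player convex games with explicitly given utilities, an $\epsilon$-$\Phi_{\mathcal F,s}$-equilibrium can be computed in time polynomial in $d$, $s$, $R$ and $1/\epsilon$.*

*Proof.* Theorem 2.1 gives (1)⇒(2), and (2)⇒(3) is immediate. Suppose that (3) holds and (1) fails.

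Consider the local game with a generated table. Its utilities are $B^{O(1)}$-Lipschitz. By Lemma 5.3, there are $s$ and $1/\epsilon$ of size $B^{O(1)}$ such that every $\epsilon$-$\Phi_{\mathcal F,s}$-equilibrium satisfies the hypothesis of Theorem 4.1.

None of these exponents depends on $D$. So the algorithm runs in time $B^{C'}$ for a constant $C'$ independent of $D$, once $B$ is large. Fix an integer $D>C'+1$.

We now build a distinguisher for the generated table. Given a table $\sigma$, it runs the algorithm on the local game for at most $B^{C'}$ steps, including one draw, and answers oracle queries using $\sigma$. It accepts if the first player's sampled guess exposes $\mathsf{last}$. The explicit input to the algorithm does not depend on $\sigma$. Since $B=n^{4D}$, the distinguisher has size polynomial in $n$.

On a generated table it accepts with probability at least $2/3-o(1)$, by Theorem 4.1. On a uniformly random table it accepts with probability $o(1)$, by Lemma 3.2. This contradicts Assumption 2.3. ∎

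Call $\mathcal F$ *closed under composition* if $g\circ f\in\mathcal F(P)$ for all $g\in\mathcal F([-1,1])$ and $f\in\mathcal F(P)$.

**Corollary 5.5.** *Under Assumption 2.3, a coordinate-free family that is closed under composition satisfies the conditions of Theorem 5.4 if and only if all its features are affine. In that case its equilibria are exactly the linear correlated equilibria.*

*Proof.* A non-affine feature restricts to a non-affine $g\in\mathcal F([-1,1])$. Either $g$ is not a polynomial, or its iterates have unbounded degree. If all features are affine, $\Phi_{\mathcal F,s}(P)$ is the set of affine self-maps of $P$. ∎

**Remark 5.6.** The same boundary governs online learning with oracle access to the action set. Two copies of a polynomial-time learner with regret $(dsR)^{O(1)}T^{1-\Omega(1)}$, played against each other, would establish condition (3). For bounded degree, Theorem 2.1 provides an efficient learner.
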